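\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sol}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dar}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}

\title[Initial-to-final without decay]{The initial-to-final inverse problem\\ for the Schr\"odinger operator without decay}
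\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of recovering a time-dependent potential in the Schr\"odinger equation on $\R^n$ from the map that sends each initial state to the state at one later time. Uniqueness was known for $n\geq2$ and potentials with super-exponential decay. We prove it for every $n\geq1$ with no rate of decay: it holds in the scale-invariant classes $L^a_tL^b_x$, and for bounded potentials that tend to zero at infinity. Up to a function of time, it also holds for bounded potentials that do not decay at all, if they are uniformly continuous in space, or independent of time, or small. On the other hand, boundedness alone is not enough. We construct a continuum of inequivalent real, bounded and continuous potentials with the same initial-to-final map. Uniqueness follows by showing that the operator intertwining the two evolutions is local. The counterexample comes from two binary Darboux transformations.
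\end{abstract}

\maketitle

\section{Introduction}

Consider a quantum particle that moves in $\R^n$, with $n\in\N$, under an electric potential $V=V(t,x)$. If its state at time $0$ is $f$, its wave function solves
\begin{equation}\label{pb:IVP}
\left\{\begin{aligned}
& i\partial_tu=-\Delta u+Vu && \text{in }\Sigma=(0,T)\times\R^n,\\
& u(0,\centerdot)=f && \text{in }\R^n.
\end{aligned}\right.
\end{equation}
Write $L^aL^b$ for the space of complex-valued measurable functions on $\Sigma$ whose $L^b$ norm in $x$ belongs to $L^a(0,T)$. Throughout the paper we fix exponents
\[
\frac2a+\frac nb=2,\qquad 1<a\leq\infty,\qquad 1<b<\infty,
\]
and set $Z=L^1L^\infty+L^aL^b$. Let $Z_0$ be the closure of $L^\infty(\Sigma)$ in $Z$, so that $Z_0=Z$ unless $a=\infty$. For $V\in Z_0$ the problem \eqref{pb:IVP} is well posed in $L^2(\R^n)$, and
\[
\U_t:f\in L^2(\R^n)\longmapsto u(t,\centerdot)\in L^2(\R^n)
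\]
is bounded and invertible. The operator $\U_T$ is the \emph{initial-to-final map}.

Caro and Ruiz \cite{CR1} asked whether $\U_T$ determines $V$, and hence the whole evolution. Their aim was a rigorous basis for data-driven prediction in quantum mechanics. They proved that it does if $n\geq2$ and $e^{\rho|x|}V$ is bounded for every $\rho>0$. In \cite{CR2} they allowed singularities of type $L^aL^b$, still with super-exponential decay. Ca\~nizares and Zacharopoulos \cite{CZ} obtained stability estimates. Alberola, Aroua and Caro \cite{AAC}, whose paper was the starting point of this one, proved uniqueness for the heat operator under the decay assumption of \cite{CR1}. For the Schr\"odinger equation, weaker decay has been reached only for time-independent potentials, by Ca\~nizares, Caro, Parissis and Zacharopoulos \cite{CCPZ1,CCPZ2}, who require $n\geq2$ and $V\in L^1(\R^n)$. In the time-dependent case, the introduction of \cite{CR2} judges it unlikely that exponential decay can be removed altogether.

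We show that it can be removed. Let $Z_1$ be the closure in $Z$ of
\[
\{V\in L^\infty(\Sigma):\nabla_xV\in L^\infty(\Sigma)\}.
\]
This is a large linear space. By Lemma \ref{lem:Z1}, it contains
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} every $V\in L^aL^b$ if $a<\infty$, and every $V\in C([0,T];L^{n/2}(\R^n))$ if $a=\infty$;
\item\label{E2} every $V\in L^1L^\infty$ with $\lim_{R\to\infty}\|V(t,\centerdot)\|_{L^\infty(\{|x|>R\})}=0$ for a.e.\ $t$;
\item\label{E3} every $V\in L^1L^\infty$ such that $V(t,\centerdot)$ is uniformly continuous for a.e.\ $t$.
\end{enumerate}

\begin{main-theorem}\label{th:uniqueness}
Let $n\geq1$. There is $\varepsilon_0>0$, depending only on $n$ and $b$, for which the following holds. Consider $V_1,V_2\in Z_0$, with initial-to-final maps $\U_T^1$ and $\U_T^2$. Assume that each $V_j$ satisfies one of these conditions, not necessarily the same one:
\begin{enumerate}[label=\textnormal{(\alph*)}]
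\item\label{ca} $V_j\in Z_1$;
\item\label{cb} $V_j$ is bounded and independent of time;
\item\label{cc} $\|V_j\|_Z\leq\varepsilon_0$.
\end{enumerate}
Then $\U_T^1=\U_T^2$ if and only if there is $c\in L^1(0,T)$ such that
\[
V_1(t,x)-V_2(t,x)=c(t)\enspace\text{a.e.\ in }\Sigma\qquad\text{and}\qquad\int_0^Tc(t)\,\dd t\in2\pi\Z.
\]
\end{main-theorem}

A function of time only multiplies each $\U_t$ by a scalar, so it has no effect on the quantum states. If the potentials vanish at infinity, in however weak a sense, then $c=0$.

\begin{corollary}\label{cor:decay}
Let $n\geq1$, and let each of $V_1$ and $V_2$ be the sum of a potential as in \ref{E1} and a potential as in \ref{E2}. Then
\[
\U_T^1=\U_T^2\ \Rightarrow\ V_1=V_2.
\]
\end{corollary}

This corollary contains the uniqueness theorems of \cite{CR1,CR2,CCPZ1,CCPZ2}. It also covers $n=1$, where the problem is formally determined: both $V$ and the kernel of $\U_T$ depend on two variables. Theorem \ref{th:uniqueness} applies, in addition, to periodic, quasi-periodic and disordered media.

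One might now expect uniqueness for all bounded potentials. Our second result shows that this is false.

\begin{main-theorem}\label{th:counterexample}
For every $n\geq1$ and $T>0$ there are $\lambda_0>0$ and real, bounded, continuous potentials $V_\lambda$ on $\overline\Sigma$, with $\lambda\in[0,\lambda_0]$, such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item all the $V_\lambda$ have the same initial-to-final map;
\item if $\lambda\neq\lambda'$, then $V_\lambda-V_{\lambda'}$ is not a function of time alone.
\end{enumerate}
They depend only on $(t,x_1)$. Given an integer $m\geq3$, they can be chosen so that $|V_\lambda-V_0|\leq C\lambda(1+|x_1|)^{1-2m}$.
\end{main-theorem}

Thus what obstructs uniqueness is not slow decay. By \ref{E2} and \ref{E3}, it is oscillation at ever finer scales near spatial infinity.

The proofs in \cite{CR1,CR2,AAC} insert exponentially-growing solutions into an orthogonality relation. Decay is used there to justify the relation and to make the correction terms negligible. We use neither step. Instead we study
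\begin{equation}\label{id:W}
W(t)=\U_t^1(\U_t^2)^{-1}.
\end{equation}
This operator turns a solution for $V_2$ into a solution for $V_1$. If $\U^1_T=\U^2_T$, it changes neither the initial nor the final state. We prove that $W(t_0)$ moves no mass across any hyperplane, so it is a multiplication operator, and Theorem \ref{th:uniqueness} follows easily.

A formal toy model explains why. Take $V_2=0$, and suppose that the solutions for $V_1$ satisfy
\begin{equation}\label{in:toy}
\|e^{\nu\cdot x}u(t_0)\|_{L^2}\leq C\big(e^{-kt_0}\|e^{\nu\cdot x}u(0)\|_{L^2}+e^{k(T-t_0)}\|e^{\nu\cdot x}u(T)\|_{L^2}\big)
\end{equation}
uniformly in $\nu\in\R^n$ and $k\in\R$. If $u$ is a free solution, the modulus of the Fourier transform of $e^{\nu\cdot x}u(t)$ evolves like $e^{2t\nu\cdot\xi}$. When this transform is supported in the slab $|2\nu\cdot\xi+k|\leq1$, the two sides of \eqref{in:toy} are comparable. The right-hand side is the same for $u$ and $Wu$, so
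\[
\|e^{\nu\cdot x}W(t_0)u(t_0)\|_{L^2}\lesssim\|e^{\nu\cdot x}u(t_0)\|_{L^2}.
\]
Adding polynomially many slabs costs only a power of $|\nu|$. In contrast, moving mass a distance $\delta$ in the direction of $\nu$ would produce a factor $e^{\delta|\nu|}$.

Two things are needed to turn this into a proof. The first is a substitute for the slabs when $V_2$ is large and rough. We obtain it from a telescoping sum of Green's functions, and this works for every potential in $Z_0$. The second is a way to pass from exponentially-growing solutions to solutions in $L^2$, which are the only ones that $\U_T$ sees. For this we use a Green's operator with an entire symbol, which acts on the weighted and unweighted spaces at once. Conditions \ref{ca}--\ref{cc} enter only in this second step.

Several ingredients have earlier sources. Kenig, Ponce and Vega \cite{KPV} proved inequalities like \eqref{in:toy} for potentials that are small in $L^1L^\infty$. The idea of solving forwards or backwards in time according to the sign of $\nu\cdot\xi$ appears in their work. Ionescu and Kenig \cite{IK} obtained versions in Strichartz norms, and \cite{CR2} contains Strichartz estimates for the conjugated operator. Absorbing a large perturbation by convexity in time goes back at least to Agmon and Nirenberg \cite{AN}. The regularization by complex time that we use in case \ref{cb} is taken from Escauriaza, Kenig, Ponce and Vega \cite{EKPV}. An approximation of exponentially-growing solutions by physical ones, in a norm with a super-exponentially decaying weight, is proved in \cite{CZ}. Quotients like \eqref{id:W} are familiar from the non-abelian X-ray transform \cite{PSU}. The binary Darboux transformation is classical; see \cite{MS,BPPP}.

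There are also related inverse problems. Eskin \cite[Section 4.3]{Es} used data at two times to recover electromagnetic potentials in a ball. Weder \cite{We} recovered exponentially decaying time-periodic potentials from scattering data at one quasi-energy. For stationary scattering at one energy in the plane, Grinevich and Novikov \cite{GN} found transparent potentials in the Schwartz class. Corollary \ref{cor:decay} shows that the present problem has no such examples.

\subsection*{Contents}
Section \ref{sec:formula} introduces the function spaces and an integral formula. Exponentially-growing solutions are constructed in Section \ref{sec:CGO}, and Theorem \ref{th:uniqueness} is proved in Section \ref{sec:proof}. Two results used along the way are proved afterwards: the bounds for the Green's operator in Section \ref{sec:bounds}, and the passage to physical solutions in Section \ref{sec:physical}. Section \ref{sec:counter}, which can be read independently, proves Theorem \ref{th:counterexample}. Appendix \ref{app} verifies \ref{E1}--\ref{E3}.

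\section{Initial-to-final integral formula}\label{sec:formula}

We write $u(t)=u(t,\centerdot)$, $\langle f,g\rangle=\int_{\R^n}f\bar g$ and $D=-i\nabla$, and $\D$ stands for $C_c^\infty$. The equation in \eqref{pb:IVP} is $L_Vu=0$, where
\[
L_V=\partial_t-i\Delta+iV.
\]
Define $q$ and $r$ by $2/q=1-1/a$ and $2/r=1-1/b$. Then $2\leq q<\infty$, $2<r<\infty$ and $2/q+n/r=n/2$. In particular $H^1(\R^n)\subset L^r(\R^n)$. Set
\[
X=L^\infty L^2\cap L^qL^r,\qquad Y=L^1L^2+L^{q'}L^{r'}.
\]
Intersections carry the maximum of the two norms, and sums the usual infimum norm. By H\"older's inequality, $\|Vu\|_Y\leq\|V\|_Z\|u\|_X$. The Strichartz estimates \cite{KT} state that
\begin{equation}\label{in:Strichartz}
\begin{gathered}
\|e^{it\Delta}f\|_X\lesssim\|f\|_{L^2},\\
\Big\|\int_0^Te^{-is\Delta}F(s)\,\dd s\Big\|_{L^2}+\Big\|\int_0^te^{i(t-s)\Delta}F(s)\,\dd s\Big\|_X\lesssim\|F\|_Y,
\end{gathered}
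\end{equation}
with constants that depend only on $n$ and $b$.

If $V\in Z_0$, then $\|\one_IV\|_Z\to0$ uniformly as the length of the time interval $I$ tends to $0$. The usual contraction argument on short intervals therefore gives the following facts. For $t_1\in[0,T]$, $f\in L^2$ and $F\in Y$ there is a unique $u\in X$ with $L_Vu=F$ and $u(t_1)=f$. It belongs to $C([0,T];L^2)$, and
\begin{equation}\label{in:direct}
\|u\|_X\leq C_V\big(\|u(t_1)\|_{L^2}+\|L_Vu\|_Y\big).
\end{equation}
The same $C_V$ serves for all the potentials $\lambda V$ with $\lambda\in[0,1]$. The operators $\U_t$ and $\U_t^{-1}$ are uniformly bounded and strongly continuous in $t$.

For $\nu\in\R^n$ let $L^2_\nu=e^{-\nu\cdot x}L^2(\R^n)$, with norm $\|f\|_\nu=\|e^{\nu\cdot x}f\|_{L^2}$. Define $X_\nu=e^{-\nu\cdot x}X$ and $Y_\nu=e^{-\nu\cdot x}Y$ in the same way, and put
\[
\Sol_\nu(V)=\{u\in X_\nu:L_Vu=0\text{ in }\Sigma\}.
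\]
The elements of $\Sol_0(V)$ are the \emph{physical} solutions. For $\nu\neq0$ we call the elements of $\Sol_\nu(V)$ \emph{exponentially-growing} solutions.

If $u\in X_\nu$ and $L_0u\in Y_\nu$, then $\partial_t(e^{\nu\cdot x}u)\in L^1((0,T);H^{-2})$. Hence $u$ is weakly continuous from $[0,T]$ to $L^2_\nu$, and $\|u(t)\|_\nu\leq\|u\|_{X_\nu}$ for every $t$. The same holds on subintervals. From now on we fix $t_0\in(0,T)$ and write
\[
N_{\nu,k}(u)=e^{-kt_0}\|u(0)\|_\nu+e^{k(T-t_0)}\|u(T)\|_\nu,\qquad k\in\R.
\]
We let $\eta_\varepsilon$ denote a standard compactly supported mollifier in the variable $x$.

\begin{proposition}\label{prop:formula}
Consider $V\in Z_0$, $\nu\in\R^n$ and $u\in\Sol_\nu(V)$. If $v\in\Sol_{-\nu}(\overline V)$, then $\langle u(t),v(t)\rangle$ is constant. If $g\in X_{-\nu}$ solves $L_{\overline V}g=\delta_{t_0}\otimes f$ with $f\in L^2_{-\nu}$, then
\begin{equation}\label{id:formula}
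\langle u(t_0),f\rangle=\langle u(T),g(T)\rangle-\langle u(0),g(0)\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Let $u_\varepsilon=\eta_\varepsilon*u$ and $v_\varepsilon=\eta_\varepsilon*v$. The functions $e^{\nu\cdot x}u_\varepsilon$ and $e^{-\nu\cdot x}v_\varepsilon$ are bounded with values in $H^2$ and absolutely continuous with values in $L^2$. So the terms with the Laplacian cancel, and
\[
\frac{\dd}{\dd t}\langle u_\varepsilon,v_\varepsilon\rangle=-i\langle\eta_\varepsilon*(Vu),v_\varepsilon\rangle+i\langle u_\varepsilon,\eta_\varepsilon*(\overline Vv)\rangle.
\]
The right-hand side tends to $0$ in $L^1(0,T)$ by H\"older's inequality and dominated convergence. This proves the first claim. For the second, apply the first on $(0,t_0)$ and on $(t_0,T)$, and use that $g(t_0+)-g(t_0-)=f$.
\end{proof}

\section{Exponentially-growing solutions}\label{sec:CGO}

In this section $V$ is any potential in $Z_0$. Given $\nu\neq0$ and $f\in L^2_\nu$, we look for solutions of
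\begin{equation}\label{eq:jump}
L_Vg=\delta_{t_0}\otimes f\enspace\text{in }\Sigma
\end{equation}
with a prescribed exponential rate in time. They will have the form $g=g^\sharp+g^\flat$, where $g^\sharp$ solves \eqref{eq:jump} with $V=0$.

\subsection{The leading term}
For parameters $\nu\in\R^n\setminus\{0\}$, $\gamma>0$ and $\tau\in\R$, set
\[
\varphi(t,x)=\nu\cdot x-\gamma(t-\tau)^2,\qquad\sigma(\xi)=\tau+\frac{\nu\cdot\xi}{\gamma}.
\]
Let $E$ be the entire function with $E'(z)=\sqrt{2/\pi}\,e^{-2z^2}$ and $E(0)=1/2$. On every horizontal line it tends to $0$ on the left and to $1$ on the right. Thus, for real $\rho$ and $\theta$,
\begin{equation}\label{in:E}
|E'(\rho-i\theta)|\leq e^{2\theta^2-2\rho^2},\qquad|E(\rho-i\theta)-\one_{\rho>0}|\leq e^{2\theta^2-2\rho^2}.
\end{equation}
Define
\begin{gather*}
\chi_s(\xi)=E\Big(\sqrt\gamma\,(\sigma(\xi)-s)-i\frac{|\nu|^2}{\sqrt\gamma}\Big),\qquad G(t,s)=\big(\one_{s<t}-\chi_s(D)\big)e^{i(t-s)\Delta},\\
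SF(t)=\int_0^TG(t,s)F(s)\,\dd s.
\end{gather*}
The dependence on $(\nu,\gamma,\tau)$ is left implicit. The term containing $\chi_s$ is a free solution in $t$. Hence, for test functions $f$ and $F$,
\begin{equation}\label{id:right-inverse}
L_0\,G(\centerdot,t_0)f=\delta_{t_0}\otimes f,\qquad L_0SF=F.
\end{equation}
Roughly speaking, $S$ integrates the frequency $\xi$ starting from the time $\sigma(\xi)$. The following bounds are proved in Section \ref{sec:bounds}.

\begin{theorem}\label{th:key}
There is $C_0$, depending only on $n$ and $b$, such that for all $f\in\D(\R^n)$ and $F\in\D(\Sigma)$,
\begin{align}
\|e^\varphi G(\centerdot,t_0)f\|_X&\leq C_0\|e^{\varphi(t_0)}f\|_{L^2},\label{in:G}\\
\|e^\varphi SF\|_X&\leq C_0\|e^\varphi F\|_Y,\label{in:S}\\
\|e^\varphi SF\|_{L^2(\Sigma)}&\leq C_0\gamma^{-1/2}\|e^\varphi F\|_{L^2(\Sigma)}.\label{in:gain}
\end{align}
If $\gamma=|\nu|^4$, then also
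\begin{equation}\label{in:S0}
\|SF\|_X\leq C_0\|F\|_Y.
\end{equation}
\end{theorem}

By density, $G(\centerdot,t_0)$ extends to $L^2_\nu$ and $S$ extends to $Y_\nu$, and \eqref{id:right-inverse} remains true. If $\gamma=|\nu|^4$, then $S$ also extends to $Y$. The two extensions agree on $Y\cap Y_\nu=(1+e^{\nu\cdot x})^{-1}Y$, because $\D(\Sigma)$ is dense there too. Our leading term is $g^\sharp=G(\centerdot,t_0)f$.

\subsection{The correction term}
We have to solve $L_Vg^\flat=-iVg^\sharp$. Since $L_VS=\Id+iVS$, it is enough to invert this operator.

\begin{lemma}\label{lem:inverse}
Consider $V\in Z_0$. There are $\gamma_V$ and $C$ such that, for all $\gamma\geq\gamma_V$, $\nu\neq0$, $\tau\in\R$ and $\lambda\in[0,1]$, the operator $\Id+i\lambda VS$ is invertible on $Y_\nu$ and
\[
\|e^\varphi F\|_Y\leq C\|e^\varphi(\Id+i\lambda VS)F\|_Y.
\]
\end{lemma}

\begin{proof}
Endow $Y_\nu$ with the norm $\|e^\varphi F\|_Y$. Then $\|VS\|\leq C_0\|V\|_Z$. Write $V=V'+V''$, with $V'$ bounded and $\|V''\|_Z\leq\varepsilon\leq1$. We have
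\[
(VS)^2=V'SV'S+V'SV''S+V''SVS.
\]
Estimate the first term through $X\subset L^2(\Sigma)\subset Y$, using \eqref{in:gain} for the left factor $S$. For all the other factors use \eqref{in:S}. This gives
\[
\|(VS)^2\|\leq C_0^2\big(T\gamma^{-1/2}\|V'\|_{L^\infty}^2+\varepsilon(2\|V\|_Z+1)\big).
\]
Choose $\varepsilon$, and then $\gamma_V$, so that this is at most $1/2$. The inverse is then $(\Id-i\lambda VS)(\Id+\lambda^2(VS)^2)^{-1}$.
\end{proof}

Consequently, for $\gamma\geq\gamma_V$, the operator $S_V=S(\Id+iVS)^{-1}$ satisfies
\begin{equation}\label{in:SV}
L_VS_VF=F,\qquad\|e^\varphi S_VF\|_X\leq C\|e^\varphi F\|_Y\qquad\forall F\in Y_\nu,
\end{equation}
with $C$ independent of $(\nu,\gamma,\tau)$.

\begin{proposition}\label{prop:jump}
Consider $V\in Z_0$. For all $\nu\neq0$, $k\in\R$ and $f\in L^2_\nu$ there is a solution $g\in X_\nu$ of \eqref{eq:jump} such that
\[
N_{\nu,k}(g)\leq C\|f\|_\nu.
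\]
The constant $C$ does not depend on $\nu$, $k$ or $f$.
\end{proposition}

\begin{proof}
Take $\gamma=\gamma_V$ and $\tau=t_0+k/(2\gamma)$, so that
\[
\varphi(t,x)-\varphi(t_0,0)=\nu\cdot x+k(t-t_0)-\gamma_V(t-t_0)^2.
\]
Let $g=g^\sharp+g^\flat$ with $g^\flat=-S_V(iVg^\sharp)$. By \eqref{in:G} and \eqref{in:SV},
\[
e^{k(t-t_0)}\|g(t)\|_\nu\leq Ce^{\gamma_VT^2}\|f\|_\nu
\]
for all $t\neq t_0$. Take $t=0$ and $t=T$.
\end{proof}

\begin{corollary}\label{cor:three}
Consider $V\in Z_0$. There is $C$ such that
\begin{equation}\label{in:three}
\|u(t_0)\|_\nu\leq CN_{\nu,k}(u)
\end{equation}
for all $\nu\neq0$, $k\in\R$ and $u\in\Sol_\nu(V)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:jump} to $\overline V$, $-\nu$, $-k$ and any $f\in L^2_{-\nu}$. By \eqref{id:formula},
\[
|\langle u(t_0),f\rangle|\leq N_{\nu,k}(u)N_{-\nu,-k}(g)\leq CN_{\nu,k}(u)\|f\|_{-\nu}.\qedhere
\]
\end{proof}

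\section{Proof of Theorem \ref{th:uniqueness}}\label{sec:proof}

The equality $\U_T^1=\U_T^2$ concerns physical solutions only. The next proposition links them to the solutions of Section \ref{sec:CGO}. It is proved in Section \ref{sec:physical}.

\begin{proposition}\label{prop:physical}
Let $V\in Z_0$ satisfy \ref{ca}, \ref{cb} or \ref{cc}. There is $C$ such that the following hold whenever $|\nu|$ is large enough.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{p1} For every $u\in\Sol_\nu(V)$ there are $\tilde u\in\Sol_0(V)\cap\Sol_\nu(V)$ that make $N_{\nu,0}(u-\tilde u)$ arbitrarily small.
\item\label{p2} The inequality \eqref{in:three} holds for all $k\in\R$ and all physical solutions $u$ with $u(0),u(T)\in L^2_\nu$.
\item\label{p3} For every $f\in\D(\R^n)$ there is $u^\nu\in\Sol_0(V)\cap\Sol_\nu(V)$ such that
\[
\|u^\nu(t)\|_\nu\leq Ce^{|\nu|^4(t-t_0)^2}\|f\|_\nu\qquad\forall t\in[0,T],
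\]
and $u^\nu(t_0)\to f$ weakly in $L^2(\R^n)$ as $|\nu|\to\infty$.
\end{enumerate}
\end{proposition}

If $V_1-V_2=c(t)$, then $\U_t^1=\exp(-i\int_0^tc)\,\U^2_t$. This proves the sufficiency in Theorem \ref{th:uniqueness}. For the rest of the section, assume that $\U_T^1=\U_T^2$ and define $W$ by \eqref{id:W}. If $w\in\Sol_0(V_2)$, then $t\mapsto W(t)w(t)$ belongs to $\Sol_0(V_1)$ and agrees with $w$ at $t=0$ and $t=T$. Property \ref{p2} for $V_1$ therefore gives, for large $|\nu|$,
\begin{equation}\label{in:transfer}
\|W(t_0)w(t_0)\|_\nu\leq CN_{\nu,k}(w)\qquad\forall w\in\Sol_0(V_2)\cap\Sol_\nu(V_2),\ \forall k\in\R.
\end{equation}
The central step is to improve this inequality, so that the initial and final states both appear with exponentially small coefficients.

\begin{proposition}\label{prop:comparison}
There is $C$ such that, for all large $|\nu|$, all integers $K\geq1$ and all $u\in\Sol_0(V_2)\cap\Sol_\nu(V_2)$,
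\[
\|W(t_0)u(t_0)\|_\nu\leq CK\big(\|u(t_0)\|_\nu+e^{-Kt_0}\|u(0)\|_\nu+e^{-K(T-t_0)}\|u(T)\|_\nu\big).
\]
\end{proposition}

\begin{proof}
Let $Q$ be the quantity in parentheses; we may assume that $Q>0$. For each integer $k\in[-K,K]$ we choose $g_k\in X_\nu$ with
\[
L_{V_2}g_k=\delta_{t_0}\otimes u(t_0),\qquad N_{\nu,k}(g_k)\leq CQ.
\]
For $|k|<K$ we use Proposition \ref{prop:jump}. At the two ends we take
\[
g_{-K}=\one_{t>t_0}u,\qquad g_K=-\one_{t<t_0}u,
\]
for which the bound holds by the definition of $Q$.

In the differences $w_k=g_k-g_{k+1}$ the sources cancel, so $w_k\in\Sol_\nu(V_2)$. Since $N_{\nu,k}\leq e^TN_{\nu,k+1}$, we have
\begin{equation}\label{id:telescope}
u=\sum_{k=-K}^{K-1}w_k,\qquad N_{\nu,k}(w_k)\leq C(1+e^T)Q.
\end{equation}
For $k\neq0$, use \ref{p1} to approximate $w_k$ by $\tilde w_k\in\Sol_0(V_2)\cap\Sol_\nu(V_2)$. Put $\tilde w_0=u-\sum_{k\neq0}\tilde w_k$. This solution lies in the same space, and $\tilde w_0-w_0=\sum_{k\neq0}(w_k-\tilde w_k)$. If the approximations are close enough, the $\tilde w_k$ satisfy \eqref{id:telescope} with twice the constant. Apply \eqref{in:transfer} to each $\tilde w_k$, with its own value of $k$, and add the $2K$ inequalities.
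\end{proof}

We now show that $W(t_0)$ is local. Consider $f,h\in\D(\R^n)$ whose supports are strictly separated by a hyperplane. That is, for a unit vector $\omega$ and some $s\in\R$ and $\delta>0$,
\[
\supp f\subset\{\omega\cdot x\leq s\},\qquad\supp h\subset\{\omega\cdot x\geq s+\delta\}.
\]
Take $\nu=|\nu|\omega$, and let $u^\nu$ be given by \ref{p3} for $V_2$. Proposition \ref{prop:comparison} with $K=\lceil T|\nu|^4\rceil$ yields
\[
|\langle W(t_0)u^\nu(t_0),h\rangle|\leq C|\nu|^4\|f\|_\nu\|h\|_{-\nu}\leq C|\nu|^4e^{-\delta|\nu|}\|f\|_{L^2}\|h\|_{L^2}.
\]
As $W(t_0)$ is bounded on $L^2$, we may let $|\nu|\to\infty$, and we obtain $\langle W(t_0)f,h\rangle=0$.

By density, $W(t_0)$ commutes with the characteristic function of every half-space. Hence it commutes with the spectral projections of $x_1,\dots,x_n$, and so with multiplication by any bounded measurable function. Such an operator is itself a multiplication. Since $t_0$ was arbitrary,
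\[
W(t)f=\mu(t,\centerdot)f\qquad\forall t\in[0,T].
\]
The function $\mu$ is bounded. It is continuous in $t$ with values in $L^2_{\mathrm{loc}}$, because $W$ is strongly continuous, and $\mu(0)=\mu(T)=1$.

It remains to identify $\mu$. Let $\Lambda_j:Y\to X$ be the solution operator for $L_{V_j}$ with zero initial data. For $F\in L^1L^2$, Duhamel's formula reads
\[
\Lambda_jF(t)=\U_t^j\int_0^t(\U_s^j)^{-1}F(s)\,\dd s,
\]
and it shows that $\mu\Lambda_2F=\Lambda_1(\mu F)$. By density this holds for all $F\in Y$. Taking $F=L_{V_2}\phi$ with $\phi\in\D(\Sigma)$, we get $L_{V_1}(\mu\phi)=\mu L_{V_2}\phi$. In the sense of distributions, this says that
\[
\phi\,\big(\partial_t\mu-i\Delta\mu+i(V_1-V_2)\mu\big)-2i\nabla\phi\cdot\nabla\mu=0.
\]
Choose $\phi$ equal to $1$, and then to each coordinate $x_l$, on an arbitrary relatively compact open subset of $\Sigma$. We find that
\[
\nabla\mu=0,\qquad\partial_t\mu=-i(V_1-V_2)\mu.
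\]
So $\mu$ is a continuous function of $t$ alone. It never vanishes, since $W(t)$ is invertible. Therefore $V_1-V_2$ equals a function $c(t)$, which is integrable because $V_1-V_2\in Z$. Finally $\mu(t)=\exp(-i\int_0^tc)$, and $\mu(T)=1$ gives $\int_0^Tc\in2\pi\Z$. This proves Theorem \ref{th:uniqueness}.

Corollary \ref{cor:decay} follows, because a nonzero constant is not the sum of a function in $L^b(\R^n)$ and a function that tends to zero at infinity.

\section{Boundedness of \texorpdfstring{$S$}{S} in Strichartz spaces}\label{sec:bounds}

For a function $h$ on $\R$, let $\|h\|_{BV}$ be the sum of $\sup|h|$ and the total variation of $h$. This quantity is invariant under affine changes of variable. By Stechkin's theorem \cite[Chapter 3]{Du}, $h$ is a Fourier multiplier on $L^p(\R)$ for $1<p<\infty$, with norm at most $C_p\|h\|_{BV}$. Apply this along the lines parallel to $\nu$, at each time. It follows that, for a measurable family $h_t$, the operator
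\begin{equation}\label{in:BV}
F(t)\longmapsto h_t(\sigma(D))F(t)\quad\text{has norm}\ \lesssim\sup_t\|h_t\|_{BV}\ \text{on $X$ and on $Y$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:key}]
Suppose first that $\gamma=|\nu|^4$. By \eqref{in:E}, the $BV$ norm of $\chi_s$ as a function of $\sigma$ is bounded by an absolute constant. Since
\[
SF(t)=\int_0^te^{i(t-s)\Delta}F(s)\,\dd s-e^{it\Delta}\int_0^Te^{-is\Delta}\chi_s(D)F(s)\,\dd s,
\]
the inequality \eqref{in:S0} follows from \eqref{in:Strichartz} and \eqref{in:BV}.

Now let $\gamma$ be arbitrary. For fixed $t$ and $s$, the symbol $(\one_{s<t}-\chi_s(\zeta))e^{-i(t-s)\zeta\cdot\zeta}$ of $G(t,s)$ is entire. It is bounded on $\{\xi+i\theta\nu:\xi\in\R^n,\ 0\leq\theta\leq1\}$. Indeed, the second factor has modulus $e^{2\theta(t-s)\nu\cdot\xi}$, and by \eqref{in:E} the first has Gaussian decay as $(t-s)\nu\cdot\xi\to+\infty$. Acting on test functions, we may thus shift the contour to $\R^n+i\nu$. This gives
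\[
e^{\varphi(t)}G(t,s)e^{-\varphi(s)}=e^{i(t-s)|\nu|^2}\,m(t,s,D)\,e^{i(t-s)\Delta},
\]
where, writing $\sigma=\sigma(\xi)$,
\[
m=\big(\one_{s<t}-E(\sqrt\gamma(\sigma-s))\big)e^{\Phi(t,\xi)-\Phi(s,\xi)},\qquad\Phi(t,\xi)=2t\,\nu\cdot\xi-\gamma(t-\tau)^2.
\]
The factors $e^{it|\nu|^2}$ and $e^{-is|\nu|^2}$ affect no norm, and we drop them. Note that
\[
\Phi(t,\xi)-\Phi(s,\xi)=\gamma(s-\sigma)^2-\gamma(t-\sigma)^2.
\]
Split $m=m_1+m_2$, with
\[
m_1=(\one_{s<t}-\one_{s<\sigma})e^{\Phi(t,\xi)-\Phi(s,\xi)},\qquad m_2=e^{-\gamma(t-\sigma)^2}h(\sqrt\gamma(\sigma-s)),
\]
and $h(\rho)=(\one_{\rho>0}-E(\rho))e^{\rho^2}$. By \eqref{in:E}, $|h(\rho)|\leq e^{-\rho^2}$ and $\|h\|_{BV}<\infty$.

The symbol $m_1$ vanishes unless $s$ lies between $\sigma$ and $t$, and in that case
\begin{equation}\label{in:sign}
\Phi(t,\xi)-\Phi(s,\xi)\leq-\gamma(t-s)^2.
\end{equation}
Also $|m_2|\leq e^{-\gamma(t-s)^2/2}$. Thus $|m|\leq2e^{-\gamma(t-s)^2/2}$, and \eqref{in:gain} follows from Plancherel's theorem and Young's inequality in time.

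We turn to \eqref{in:S}. The symbol $m_2$ is the product of a multiplier that depends on $t$ and one that depends on $s$, both with bounded $BV$ norm. So its contribution is controlled by \eqref{in:Strichartz} and \eqref{in:BV}. For $m_1$, we use \eqref{in:sign} and the Fourier transform of the Cauchy density to write
\[
m_1=(\one_{s<t}-\one_{s<\sigma})\int_\R e^{iy\Phi(t,\xi)}e^{-iy\Phi(s,\xi)}\,\frac{\dd y}{\pi(1+y^2)}.
\]
Since $\Phi$ is real and affine in $\xi$, the operator $e^{iy\Phi(t,D)}$ is a translation in space times a unimodular constant. It therefore acts isometrically on $X$ and on $Y$. With $F_y(s)=e^{-iy\Phi(s,D)}F(s)$, the operator corresponding to $m_1$ sends $F$ to
\[
\int_\R e^{iy\Phi(t,D)}\Big[\int_0^te^{i(t-s)\Delta}F_y(s)\,\dd s-e^{it\Delta}\int_0^Te^{-is\Delta}\one_{s<\sigma(D)}F_y(s)\,\dd s\Big]\frac{\dd y}{\pi(1+y^2)}.
\]
By \eqref{in:Strichartz} and \eqref{in:BV}, the norm of the bracket in $X$ is $\lesssim\|F\|_Y$, uniformly in $y$. This proves \eqref{in:S}. The same formulas, with $s=t_0$ and no integration in $s$, reduce \eqref{in:G} to the first inequality in \eqref{in:Strichartz}.
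\end{proof}

\section{From exponentially-growing to physical solutions}\label{sec:physical}

This section contains the proof of Proposition \ref{prop:physical}. Note that each of \ref{ca}, \ref{cb} and \ref{cc} is preserved when $V$ is replaced by $\overline V$.

\subsection{Time-dependent potentials}
In this subsection $\gamma=|\nu|^4$ and $\tau=t_0$, so that
\begin{equation}\label{id:chi}
\sigma(\xi)=t_0+\frac{\nu\cdot\xi}{|\nu|^4},\qquad\chi_s(\xi)=E\big(|\nu|^2(\sigma(\xi)-s)-i\big).
\end{equation}
Without the weight there is no gain like \eqref{in:gain}. Its role is taken by two facts: each frequency of $SF$ is small at some time, and a potential in $Z_1$ almost commutes with smooth functions of $\sigma(D)$.

\begin{lemma}\label{lem:two-spaces}
Let $V\in Z_0$ satisfy \ref{ca}, or \ref{cc} with $\varepsilon_0=1/(2C_0)$. For large $|\nu|$, the operator $S_V$ maps $Y\cap Y_\nu$ into $X\cap X_\nu$, and
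\[
\|S_VF\|_X\leq C\|F\|_Y\qquad\forall F\in Y\cap Y_\nu,
\]
with $C$ independent of $\nu$.
\end{lemma}

\begin{proof}
It is enough to show that, for large $|\nu|$,
\begin{equation}\label{in:below}
\|F\|_Y\leq C\|(\Id+i\lambda VS)F\|_Y\qquad\forall F\in Y,\ \forall\lambda\in[0,1].
\end{equation}
Indeed, by \eqref{in:below} and Lemma \ref{lem:inverse}, the operators $\Id+i\lambda VS$ are bounded below on the Banach space $Y\cap Y_\nu$, uniformly in $\lambda$. By the method of continuity they are invertible on it. The lemma then follows from \eqref{in:S0} and \eqref{in:below}.

In case \ref{cc}, the norm of $VS$ on $Y$ is at most $1/2$, which gives \eqref{in:below}. Assume \ref{ca}, and set
\[
w=SF,\qquad R=F+i\lambda Vw=L_{\lambda V}w.
\]
Since $\|F\|_Y\leq\|R\|_Y+\|V\|_Z\|w\|_X$, it suffices to prove that $\|w\|_X\leq C\|R\|_Y$.

Let $M\geq2$ be an integer, $\ell=T/M$, and $s_j=j\ell$ for $0\leq j\leq M$. Choose smooth real functions $p_j$ on $\R$ with $\sum_jp_j^2=1$, $p_j'\in\D(\R)$, and
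\[
\supp p_0\subset(-\infty,\ell],\qquad\supp p_M\subset[T-\ell,\infty),\qquad\supp p_j\subset[s_j-\ell,s_j+\ell]
\]
for $0<j<M$. Put $P_j=p_j(\sigma(D))$ and $I_j=\{s\in[0,T]:|s-s_j|<2\ell\}$. Below, $C_M$ denotes constants that may depend on $M$ and $V$. We write $o(1)$ for quantities that tend to $0$ as $|\nu|\to\infty$ with $M$ fixed, uniformly in $\lambda$ and $F$.

\emph{Step 1: the size of $P_jw$ at time $s_j$.} Let $s\in[0,T]\setminus I_j$ and $\sigma\in\supp p_j$. Then $|\sigma-s|\geq\ell$, and $\sigma-s$ has the sign of $s_j-s$. By \eqref{in:E} and \eqref{id:chi}, the function $(\one_{s<s_j}-\chi_s)p_j$ of $\sigma$ has $BV$ norm $o(1)$, uniformly in such $s$. Use \eqref{in:S0} for $\one_{I_j}F$, and use \eqref{in:Strichartz} and \eqref{in:BV} for the rest of $F$. We obtain
\begin{equation}\label{in:step1}
\|P_jw(s_j)\|_{L^2}\leq C_0\|\one_{I_j}F\|_Y+o(1)\|F\|_Y.
\end{equation}

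\emph{Step 2: propagation to time $0$.} We claim that the commutator $[V,P_j]$ has norm $o(1)$ from $X$ to $Y$. By \eqref{in:BV}, $P_j$ is bounded on $X$ and on $Y$ uniformly in $\nu$. So, by the definition of $Z_1$, it suffices to prove the claim when $V$ and $\nabla_xV$ are bounded. On $H^1(\R^n)$ we have
\[
P_j=p_j(0)+\frac1{\sqrt{2\pi}}\int_\R\widehat{p_j'}(y)\,\frac{e^{iy\sigma(D)}-1}{iy}\,\dd y.
\]
Here $e^{iy\sigma(D)}$ is a unimodular constant times a translation of length $|y||\nu|^{-3}$. Hence $[V(t),P_j]$ has norm at most $C_M|\nu|^{-3}\|\nabla_xV\|_{L^\infty}$ on $L^2$, and the claim follows.

Now $L_{\lambda V}P_jw=P_jR+i\lambda[V,P_j]w$, so \eqref{in:direct} gives
\[
\|P_jw(0)\|_{L^2}\leq C_V\|P_jw(s_j)\|_{L^2}+C_M\|R\|_Y+o(1)\|w\|_X.
\]
Combine this with \eqref{in:step1}, with $\|w(0)\|_{L^2}^2=\sum_j\|P_jw(0)\|_{L^2}^2$, and with \eqref{in:direct} for $w$. The result is
\begin{equation}\label{in:step2}
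\|w\|_X\leq C_0C_V^2\Big(\sum_j\|\one_{I_j}F\|_Y^2\Big)^{1/2}+C_M\|R\|_Y+o(1)\|w\|_X.
\end{equation}

\emph{Step 3: absorption.} Each time belongs to at most four of the $I_j$, and the time exponents $1$ and $q'$ in $Y$ are at most $2$. Hence $(\sum_j\|\one_{I_j}H\|_Y^2)^{1/2}\leq4\|H\|_Y$ for all $H\in Y$. Write $V=V'+V''$, with $V'$ bounded and $\|V''\|_Z\leq\varepsilon$. Then $F=R-i\lambda V''w-i\lambda V'w$. Estimating $\one_{I_j}V'w$ in $L^1L^2$, we get
\[
\Big(\sum_j\|\one_{I_j}F\|_Y^2\Big)^{1/2}\leq4\|R\|_Y+4\Big(\varepsilon+\frac{T\sqrt{M+1}}M\|V'\|_{L^\infty}\Big)\|w\|_X.
\]
Choose $\varepsilon$ small, then $M$ large, and finally $|\nu|$ large. The terms containing $\|w\|_X$ on the right of \eqref{in:step2} can then be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:physical} in cases \ref{ca} and \ref{cc}]
We start with \ref{p1}. Given $u\in\Sol_\nu(V)$, let $u_\varepsilon=\eta_\varepsilon*u$. Then $u_\varepsilon(t)\to u(t)$ in $L^2_\nu$ for every $t$. By dominated convergence,
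\[
L_Vu_\varepsilon=iV(u_\varepsilon-u)+i\big(Vu-\eta_\varepsilon*(Vu)\big)\longrightarrow0\quad\text{in }Y_\nu.
\]
Let $v=\zeta(\delta x)u_\varepsilon$, where $\zeta\in\D(\R^n)$ equals $1$ near the origin. For fixed $\varepsilon$, the commutator $[\Delta,\zeta(\delta x)]u_\varepsilon$ is $O(\delta)$ in $Y_\nu$. Choosing $\varepsilon$ and then $\delta$, we make $N_{\nu,0}(u-v)$ and $\|L_Vv\|_{Y_\nu}$ as small as we wish. Since $v$ has bounded support, $v\in X$ and $L_Vv\in Y$. By Lemma \ref{lem:two-spaces},
\[
\tilde u=v-S_VL_Vv\in\Sol_0(V)\cap\Sol_\nu(V).
\]
As $\nu$ is fixed here, \eqref{in:SV} shows that $N_{\nu,0}(\tilde u-v)$ is also as small as we wish.

Next we prove \ref{p2}. Let $f\in\D(\R^n)$ be nonzero. Proposition \ref{prop:jump} provides $g\in X_{-\nu}$ with
\[
L_{\overline V}g=\delta_{t_0}\otimes f,\qquad N_{-\nu,-k}(g)\leq C\|f\|_{-\nu}.
\]
By Lemma \ref{lem:two-spaces} for $\overline V$ and $-\nu$, the same equation has the solution
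\[
g'=\one_{t>t_0}f-S_{\overline V}\big[\one_{t>t_0}(-i\Delta f+i\overline Vf)\big]\in X\cap X_{-\nu}.
\]
Use \ref{p1} to approximate $g-g'\in\Sol_{-\nu}(\overline V)$, and add the approximation to $g'$. This gives a third solution $g''\in X\cap X_{-\nu}$, with $N_{-\nu,-k}(g'')\leq2C\|f\|_{-\nu}$. Now let $u$ be as in \ref{p2}. We can apply \eqref{id:formula} to $u$ and $g''$ in the unweighted spaces, and we get
\[
|\langle u(t_0),f\rangle|\leq N_{\nu,k}(u)N_{-\nu,-k}(g'')\leq2CN_{\nu,k}(u)\|f\|_{-\nu}.
\]
Since $f$ is arbitrary, \ref{p2} follows.

For \ref{p3} we take $u^\nu=u^\sharp+u^\flat$, with
\[
u^\sharp(t)=e^{(|\nu|^{-2}+i(t-t_0))\Delta}f,\qquad u^\flat=-S_V(iVu^\sharp).
\]
Shifting the contour shows that $e^{\varphi(t)}u^\sharp(t)$ is obtained from $e^{i(t-t_0)\Delta}(e^{\nu\cdot x}f)$ by the Fourier multiplier
\[
\exp\Big(1+i(t-t_0)|\nu|^2-2i\frac{\nu\cdot\xi}{|\nu|^2}-\Big|\frac\xi{|\nu|}-(t-t_0)|\nu|\nu\Big|^2\Big),
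\]
whose kernel has $L^1$ norm $e$. Thus $\|e^\varphi u^\sharp\|_X\lesssim\|f\|_\nu$, and clearly $\|u^\sharp\|_X\lesssim\|f\|_{L^2}$. By \eqref{in:SV} and Lemma \ref{lem:two-spaces}, $L_Vu^\nu=0$ and
\[
\|e^\varphi u^\nu\|_X\leq C\|f\|_\nu,\qquad\|u^\nu\|_X\leq C\|f\|_{L^2}.
\]
The first of these is the bound in \ref{p3}.

Since $u^\sharp(t_0)\to f$ in $L^2$, it remains to see that $u^\flat(t_0)\to0$ weakly. The definition of $S_V$ gives $u^\flat=-iS(Vu^\nu)$. Split $V=V'+V''$ as before. For $h\in L^2$, by \eqref{in:S0},
\[
|\langle u^\flat(t_0),h\rangle|\leq C\|f\|_{L^2}\Big(\varepsilon\|h\|_{L^2}+\|V'\|_{L^\infty}\int_0^T\big\|(\one_{s<t_0}-\chi_s)\widehat h\big\|_{L^2}\,\dd s\Big).
\]
By \eqref{in:E} and \eqref{id:chi}, $\chi_s(\xi)\to\one_{s<t_0}$ boundedly, for every $\xi$ and every $s\neq t_0$. So the integral tends to $0$ as $|\nu|\to\infty$. Since $\varepsilon$ is arbitrary, the proof is complete.
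\end{proof}

\subsection{Time-independent potentials}

\begin{proof}[Proof of Proposition \ref{prop:physical} in case \ref{cb}]
For $\operatorname{Re}z>0$ let $P_V(z)=e^{z(\Delta-V)}$. Maximizing $|e^{-z(\xi+i\nu)\cdot(\xi+i\nu)}|$ over $\xi$ shows that $e^{z\Delta}$ has norm $\exp(|\nu|^2|z|^2/\operatorname{Re}z)$ on $L^2_\nu$. This exponent is additive along rays from the origin. Hence the Dyson series along the segment $[0,z]$ gives
\begin{equation}\label{in:semigroup}
\|P_V(z)f\|_\nu\leq\exp\Big(\frac{|\nu|^2|z|^2}{\operatorname{Re}z}+|z|\|V\|_{L^\infty}\Big)\|f\|_\nu.
\end{equation}
For real $\varepsilon>0$, Duhamel's formula shows that $P_V(\varepsilon)\to\Id$ strongly on $L^2_\nu$ as $\varepsilon\to0$. It also shows that $P_V(\varepsilon)$ is bounded from $L^2_\nu$ to $e^{-\nu\cdot x}H^1\subset e^{-\nu\cdot x}L^r$. By the semigroup law, for $\varepsilon>0$ and $t_1\in[0,T]$, the map
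\[
f\longmapsto P_V(\varepsilon+i(t-t_1))f
\]
is therefore bounded from $L^2_\nu$ to $X_\nu$. It sends $L^2\cap L^2_\nu$ to physical solutions, and so by density it takes values in $\Sol_\nu(V)$.

For \ref{p3}, take $u^\nu(t)=P_V(|\nu|^{-2}+i(t-t_0))f$ and use \eqref{in:semigroup}.

If $u$ is as in \ref{p2}, then $P_V(\varepsilon)u(t)=P_V(\varepsilon+it)u(0)$ belongs to $\Sol_\nu(V)$. Apply Corollary \ref{cor:three} to it, let $\varepsilon\to0$, and use Fatou's lemma on the left-hand side. This proves \ref{p2}.

Finally, let $u\in\Sol_\nu(V)$. For $h\in\D(\R^n)$, Proposition \ref{prop:formula} shows that the pairing of $u(t)$ with $P_{\overline V}(\varepsilon+i(t-T))h$ is constant. Since $P_{\overline V}(\bar z)$ is the adjoint of $P_V(z)$, this means that
\[
P_V(\varepsilon)u(T)=P_V(\varepsilon+iT)u(0).
\]
Thus, for small $\varepsilon$, the solution $P_V(\varepsilon+it)u(0)$ is close to $u$ in $L^2_\nu$ at both $t=0$ and $t=T$. With $\varepsilon$ fixed, replace $u(0)$ by a test function close to it in $L^2_\nu$. This proves \ref{p1}.
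\end{proof}

\section{Proof of Theorem \ref{th:counterexample}}\label{sec:counter}

If $V$ depends only on $(t,x_1)$, then $\U_T$ is the tensor product of the one-dimensional map and a free propagator. So we may assume that $n=1$.

We apply the same transformation twice. The first application produces a bounded potential with two solutions that live on opposite half-lines at $t=0$ and at $t=T$, but overlap in between. The second uses these solutions to deform the potential without changing any initial or final state.

Fix an integer $m\geq3$ and write $\jx=(1+x^2)^{1/2}$. We call $u$ \emph{regular} if it is smooth and real-analytic in $x$ on $\Sigma$, if $u$ and $\partial_xu$ are continuous on $\overline\Sigma$, and if
\[
|u|\lesssim\jx^{-m},\qquad|\partial_xu|\lesssim\jx^{1-m}.
\]
All the bounds in this section are uniform in $t\in[0,T]$.

\subsection{The binary Darboux transformation}
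Let $V$ be real, bounded and smooth in $\Sigma$. Let $\psi=(\psi_1,\psi_2)$ be a row of regular solutions with $\langle\psi_1,\psi_2\rangle=0$, and let $\psi^*$ be its conjugate transpose. Recall that inner products of physical solutions do not depend on $t$. Set
\[
A=\int_x^\infty|\psi_1|^2,\qquad B=\int_{-\infty}^x|\psi_2|^2,\qquad\Gamma=\int_{-\infty}^x\overline{\psi_1}\psi_2=-\int_x^\infty\overline{\psi_1}\psi_2.
\]
For $\kappa\in\R$ and a physical solution $u$, define
\[
\Omega=\begin{pmatrix}-A&\kappa+\Gamma\\\kappa+\overline\Gamma&B\end{pmatrix},\qquad
\omega[u]=\begin{pmatrix}\omega_1\\\omega_2\end{pmatrix}=\begin{pmatrix}-\int_x^\infty\overline{\psi_1}u\\[2pt]\int_{-\infty}^x\overline{\psi_2}u\end{pmatrix}.
\]
Up to the constant $\kappa$, the columns of $\Omega$ are $\omega[\psi_1]$ and $\omega[\psi_2]$. Suppose that $d=-\det\Omega=AB+|\kappa+\Gamma|^2$ is positive on $\overline\Sigma$. Then
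\begin{equation}\label{id:coefficients}
\Omega^{-1}\omega[u]=\frac1d\begin{pmatrix}-B\omega_1+(\kappa+\Gamma)\omega_2\\(\kappa+\overline\Gamma)\omega_1+A\omega_2\end{pmatrix},
\end{equation}
and we define $\Dar u=u-\psi\,\Omega^{-1}\omega[u]$. The algebra in the next lemma is classical \cite{MS,BPPP}. We give the proof because $u$ need not be smooth.

\begin{lemma}\label{lem:darboux}
For every physical solution $u$, the function $\Dar u$ is a distributional solution in $\Sigma$ of the Schr\"odinger equation with potential $V-2\partial_x^2\log d$.
\end{lemma}

\begin{proof}
Write $\omega=\omega[u]$. We claim that
\begin{equation}\label{id:omega}
\partial_x\omega=\psi^*u,\qquad\partial_t\omega=i\partial_x(\psi^*u)-2i(\partial_x\psi^*)u.
\end{equation}
The first identity is clear. Since $V$ is real, the equations for $\psi$ and $u$ show that both sides of the second have the same derivative in $x$. Their difference is therefore invariant under translations in $x$. Apply it to a test function, translated towards $+\infty$ for the first component and towards $-\infty$ for the second. Every term tends to $0$, so the difference vanishes.

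In particular, $\Omega$ satisfies \eqref{id:omega} with $\psi$ in place of $u$, and it is smooth in $\Sigma$. Put
\[
\mathcal L=i\partial_t+\partial_x^2-V,\qquad\phi=\psi\Omega^{-1},\qquad p=\phi\psi^*=\operatorname{tr}(\Omega^{-1}\partial_x\Omega)=\partial_x\log d.
\]
By \eqref{id:omega}, $(i\partial_t+\partial_x^2)\omega=2(\partial_x\psi^*)u$, and hence
\[
\mathcal L(\phi\omega)=(\mathcal L\phi)\omega+2(\partial_xp)u.
\]
The same computation with $\Omega$ in place of $\omega$ gives $0=\mathcal L\psi=(\mathcal L\phi)\Omega+2(\partial_xp)\psi$, that is, $\mathcal L\phi=-2(\partial_xp)\phi$. Therefore $\mathcal L(u-\phi\omega)=-2(\partial_xp)(u-\phi\omega)$.
\end{proof}

\subsection{Four free solutions}

\begin{lemma}\label{lem:free}
There are nonzero regular free solutions $\alpha_0,\alpha_T,\beta_0,\beta_T$ with the following properties, for $s,s'\in\{0,T\}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
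\item $\alpha_s(s,x)=0$ for $x\geq0$, and $\beta_s(s,x)=0$ for $x\leq0$.
\item $\langle\alpha_s,\beta_{s'}\rangle=0$, and the four solutions are linearly independent.
\item For $x\geq0$,
\[
\int_x^\infty|\alpha_0-\alpha_T|^2\gtrsim\jx^{1-2m},\qquad\int_{-\infty}^{-x}|\beta_0-\beta_T|^2\gtrsim\jx^{1-2m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be compactly supported and smooth away from $0$. Assume that it vanishes on one side of $0$, and equals $x^{m-1}$ near $0$ on the other side. For $t\neq0$ the function
\[
e^{it\Delta}h(x)=\frac1{\sqrt{4\pi it}}\int_\R e^{i(x-y)^2/(4t)}h(y)\,\dd y
\]
is smooth, and entire in $x$. For large $|x|$, integrate by parts $m+1$ times, using that the exponential is fixed by $\frac{2t}{i(y-x)}\partial_y$. Each step gains a factor $O(|t|/|x|)$. The first nonzero boundary term, at $y=0$, appears in the $m$th step. Thus, uniformly for $0<|t|\leq T$,
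\begin{equation}\label{id:tail}
e^{it\Delta}h(x)=c_\pm|t|^{m-1/2}x^{-m}e^{ix^2/(4t)}+O(|x|^{-m-1}),
\end{equation}
where $\pm$ is the sign of $t$ and $|c_+|=|c_-|>0$. The same argument applied to $h'$ gives $\partial_xe^{it\Delta}h=O(|x|^{1-m})$. Moreover $h\in H^2(\R)$. It follows that $e^{i(t-s)\Delta}h$ is regular for $s\in\{0,T\}$.

Define $\alpha_s$ in this way, from a function $h$ supported in $(-\infty,0]$. Define $\beta_s$ likewise, from functions $h_s$ supported in $[0,\infty)$. Then (i) holds, and $\langle\alpha_s,\beta_s\rangle=0$. For $s'\neq s$, the function $\alpha_{s'}(s)$ is analytic and nonzero. So, adding to $h_s$ a suitable element of $\D((0,\infty))$, we can arrange that $\langle\alpha_{s'},\beta_s\rangle=0$. At $t=0$, the solutions $\alpha_0$ and $\beta_0$ have compact support, while $\alpha_T$ and $\beta_T$ are analytic. Together with the orthogonality, this gives linear independence.

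To prove (iii), insert \eqref{id:tail} and expand the square. For $0<t<T$, the cross term between the two leading parts is a bounded multiple of
\[
\int_x^\infty y^{-2m}e^{i\theta y^2}\,\dd y,\qquad\theta=\frac1{4t}+\frac1{4(T-t)}\geq\frac1T.
\]
One integration by parts shows that this is $O(x^{-2m-1})$. Hence
\[
\int_x^\infty|\alpha_0-\alpha_T|^2=|c_+|^2\,\frac{t^{2m-1}+(T-t)^{2m-1}}{2m-1}\,x^{1-2m}+O(x^{-2m}),
\]
and by continuity this also holds at $t=0$ and $t=T$. The first bound in (iii) follows for large $x$, and then for all $x\geq0$ by monotonicity. The second is proved in the same way.
\end{proof}

\subsection{The first transformation}

\begin{proposition}\label{prop:background}
There is a real bounded potential $V_0$, continuous on $\overline\Sigma$ and smooth in $\Sigma$, that has two nonzero regular solutions $v_1$ and $v_2$ such that
\begin{equation}\label{id:supports}
v_1(t,x)=0\enspace\text{for }x\geq0,\qquad v_2(t,x)=0\enspace\text{for }x\leq0,\qquad t\in\{0,T\}.
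\end{equation}
\end{proposition}

\begin{proof}
Apply the transformation with $V=0$, $\kappa=0$ and
\[
\psi_1=\alpha_0-\alpha_T,\qquad\psi_2=\beta_0-\beta_T.
\]
By Lemma \ref{lem:free}(iii) and the monotonicity of $A$ and $B$,
\[
d\geq AB\gtrsim\jx^{1-2m}\qquad\forall x\in\R.
\]
The functions $A$, $B$ and $\Gamma$ are bounded. Their first and second derivatives in $x$ are continuous on $\overline\Sigma$ and $O(\jx^{1-2m})$, so the same is true of $\partial_xd$ and $\partial_x^2d$. Therefore $V_0=-2\partial_x^2\log d$ is real, bounded and continuous.

Let $u$ be a regular free solution. The functions $A$, $\Gamma$ and $\omega_1$ are $O(\jx^{1-2m})$ for $x\geq0$. The same holds for $B$, $\Gamma$ and $\omega_2$ when $x\leq0$. By \eqref{id:coefficients}, $\Omega^{-1}\omega[u]$ is bounded, so $|\Dar u|\lesssim\jx^{-m}$. The derivative
\begin{equation}\label{id:derivative}
\partial_x\big(\Omega^{-1}\omega[u]\big)=\Omega^{-1}\psi^*\,\Dar u
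\end{equation}
is then bounded too, since $\Omega^{-1}=O(\jx^{2m-1})$. By \eqref{id:omega}, $\Omega$ and $\omega[u]$ are smooth and analytic in $x$ on $\Sigma$. Hence $\Dar u$ is a regular solution for $V_0$.

As $\kappa=0$, the vector $\omega[\psi_j]$ is exactly the $j$th column of $\Omega$, and so $\Dar\psi_j=0$. This is the reason for our choice of $\psi$: it allows us to define
\[
v_1=\Dar\alpha_0=\Dar\alpha_T,\qquad v_2=\Dar\beta_0=\Dar\beta_T.
\]
At time $s\in\{0,T\}$ and for $x\geq0$, we have $\alpha_s=0$, and the components of $\omega[\alpha_s]$ are $0$ and $\langle\alpha_s,\psi_2\rangle=0$. Thus $v_1(s,x)=0$. In the same way, $v_2(s,x)=0$ for $x\leq0$.

Suppose that $v_1$ vanished identically at some time. By \eqref{id:derivative}, $\alpha_0$ would be a linear combination of $\psi_1$ and $\psi_2$ at that time, and hence at all times. This contradicts Lemma \ref{lem:free}(ii). The same argument applies to $v_2$.
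\end{proof}

\subsection{The second transformation}
By \eqref{id:supports}, $v_1$ and $v_2$ are orthogonal. We now apply the transformation with $V=V_0$, $\psi=(v_1,v_2)$ and $\kappa=1/\lambda$. From here on, $A$, $B$, $\Gamma$, $\omega$ and $\Dar$ refer to this choice. Put
\[
d_\lambda=\lambda^2d=1+2\lambda\operatorname{Re}\Gamma+\lambda^2(AB+|\Gamma|^2),\qquad V_\lambda=V_0-2\partial_x^2\log d_\lambda,
\]
and $d_0=1$. If $\lambda_0$ is small and $\lambda\in[0,\lambda_0]$, then $d_\lambda\geq1/2$. Since $v_1$ and $v_2$ are regular, $V_\lambda$ is real and continuous, and
\[
|V_\lambda-V_0|\leq C\lambda\jx^{1-2m}.
\]

Let $\lambda>0$, and let $u$ be any physical solution for $V_0$. The vector $\Omega^{-1}\omega[u]$ is bounded and continuous on $\overline\Sigma$, so $\Dar u\in C([0,T];L^2(\R))$. By Lemma \ref{lem:darboux} and the boundedness of $V_\lambda$, it is a physical solution for $V_\lambda$. By \eqref{id:coefficients},
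\[
u-\Dar u=\frac1d\Big(-Bv_1\omega_1+(\kappa+\Gamma)v_1\omega_2+(\kappa+\overline\Gamma)v_2\omega_1+Av_2\omega_2\Big).
\]
Let $t\in\{0,T\}$. By \eqref{id:supports}, we have $v_1=A=\omega_1=0$ for $x\geq0$, and $v_2=B=\omega_2=0$ for $x\leq0$. In both cases all four terms vanish. Therefore
\[
\Dar u(0)=u(0),\qquad\Dar u(T)=u(T).
\]
Since $u(0)\in L^2(\R)$ is arbitrary, $V_\lambda$ and $V_0$ have the same initial-to-final map.

Finally, suppose that $\lambda\neq\lambda'$ and that $V_\lambda-V_{\lambda'}$ depends only on $t$. It tends to $0$ as $|x|\to\infty$, so it vanishes. Then $\log(d_\lambda/d_{\lambda'})$ is affine in $x$ and tends to $0$ at infinity. Thus $d_\lambda=d_{\lambda'}$, that is,
\[
2\operatorname{Re}\Gamma+(\lambda+\lambda')(AB+|\Gamma|^2)=0.
\]
At the point $(T/2,0)$ we have $AB>0$, because $v_1(T/2)$ and $v_2(T/2)$ are nonzero analytic functions. So the last identity can hold for only one value of $\lambda+\lambda'$. Decreasing $\lambda_0$ if necessary, we ensure that this value is not in $(0,2\lambda_0]$. This proves Theorem \ref{th:counterexample}.

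\appendix

\section{Approximation of potentials}\label{app}

\begin{lemma}\label{lem:Z1}
The potentials in \ref{E1}, \ref{E2} and \ref{E3} belong to $Z_1$.
\end{lemma}

\begin{proof}
Smooth functions with compact support in $\overline\Sigma$ are dense in $L^aL^b$ if $a<\infty$, and in $C([0,T];L^{n/2}(\R^n))$ if $a=\infty$. This settles \ref{E1}.

In the other two cases, $V$ is the limit in $L^1L^\infty$ of its restrictions to the times at which $\|V(t)\|_{L^\infty}\leq j$, as $j\to\infty$. So we may assume that $V$ is bounded. Then $\eta_\varepsilon*V$ and its spatial gradient are bounded, and it suffices to show that $H_\varepsilon=V-\eta_\varepsilon*V$ tends to $0$ in $Z$. In case \ref{E3}, it does so in $L^1L^\infty$ by dominated convergence.

In case \ref{E2}, dominated convergence lets us assume also that $V$ has bounded support. Then $\|H_\varepsilon(t)\|_{L^b}\to0$ for a.e.\ $t$. For $\delta>0$, separate the times at which this norm exceeds $\delta$. We get
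\[
\|H_\varepsilon\|_Z\leq T^{1/a}\delta+2\|V\|_{L^\infty}\big|\{t:\|H_\varepsilon(t)\|_{L^b}>\delta\}\big|.
\]
Let $\varepsilon\to0$, and then $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
S.~Agmon and L.~Nirenberg.
\newblock Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space.
\newblock {\em Comm. Pure Appl. Math.}, 20:207--229, 1967.

\bibitem{AAC}
E.~Alberola, N.~Aroua, and P.~Caro.
\newblock The initial-to-final inverse problem for the heat operator.
\newblock Preprint, arXiv:2608.17645, 2026.

\bibitem{BPPP}
M.~Boiti, F.~Pempinelli, A.~Pogrebkov, and B.~Prinari.
\newblock B\"acklund and Darboux transformations for the nonstationary Schr\"odinger equation.
\newblock arXiv:math-ph/9902019, 1999.

\bibitem{CCPZ1}
M.~Ca\~nizares, P.~Caro, I.~Parissis, and T.~Zacharopoulos.
\newblock The initial-to-final-state inverse problem with time-independent potentials.
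\newblock {\em Inverse Probl.}, 41(11):115001, 2025.

\bibitem{CCPZ2}
M.~Ca\~nizares, P.~Caro, I.~Parissis, and T.~Zacharopoulos.
\newblock The initial-to-final-state inverse problem with critically-singular potentials.
\newblock Preprint, arXiv:2602.12122, 2026.

\bibitem{CZ}
M.~Ca\~nizares and T.~Zacharopoulos.
\newblock Stability estimates for the initial-to-final-state inverse problem.
\newblock Preprint, arXiv:2609.00257, 2026.

\bibitem{CR1}
P.~Caro and A.~Ruiz.
\newblock An inverse problem for data-driven prediction in quantum mechanics.
\newblock {\em J. Math. Phys.}, 65(1):011505, 2024.

\bibitem{CR2}
P.~Caro and A.~Ruiz.
\newblock The initial-to-final-state inverse problem with unbounded potentials and Strichartz estimates.
\newblock Preprint, arXiv:2512.04796, 2025.

\bibitem{Du}
J.~Duoandikoetxea.
\newblock {\em Fourier Analysis}.
\newblock Graduate Studies in Mathematics 29, American Mathematical Society, 2001.

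\bibitem{EKPV}
L.~Escauriaza, C.~E. Kenig, G.~Ponce, and L.~Vega.
\newblock Hardy's uncertainty principle, convexity and Schr\"odinger evolutions.
\newblock {\em J. Eur. Math. Soc.}, 10(4):883--907, 2008.

\bibitem{Es}
G.~Eskin.
\newblock Aharonov--Bohm effect revisited.
\newblock arXiv:1504.04784, 2015.

\bibitem{GN}
P.~G. Grinevich and R.~G. Novikov.
\newblock Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials.
\newblock {\em Comm. Math. Phys.}, 174(2):409--446, 1995.

\bibitem{IK}
A.~D. Ionescu and C.~E. Kenig.
\newblock $L^p$ Carleman inequalities and uniqueness of solutions of nonlinear Schr\"odinger equations.
\newblock {\em Acta Math.}, 193(2):193--239, 2004.

\bibitem{KT}
M.~Keel and T.~Tao.
\newblock Endpoint Strichartz estimates.
\newblock {\em Amer. J. Math.}, 120(5):955--980, 1998.

\bibitem{KPV}
C.~E. Kenig, G.~Ponce, and L.~Vega.
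\newblock On unique continuation for nonlinear Schr\"odinger equations.
\newblock {\em Comm. Pure Appl. Math.}, 56(9):1247--1262, 2003.

\bibitem{MS}
V.~B. Matveev and M.~A. Salle.
\newblock {\em Darboux Transformations and Solitons}.
\newblock Springer, 1991.

\bibitem{PSU}
G.~P. Paternain, M.~Salo, and G.~Uhlmann.
\newblock The attenuated ray transform for connections and Higgs fields.
\newblock {\em Geom. Funct. Anal.}, 22(5):1460--1489, 2012.

\bibitem{We}
R.~Weder.
\newblock Inverse scattering at a fixed quasi-energy for potentials periodic in time.
\newblock arXiv:math-ph/0309043, 2003.

\end{thebibliography}

\end{document}
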